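\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\allowdisplaybreaks

\title{Nonlinear Stability and Error Estimates for the L2 Method\\ for Subdiffusion on Nonuniform Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The L2 formula approximates the Caputo derivative to order $3-\alpha$, but the discrete fractional Gr\"onwall inequalities for monotone kernels do not apply to it. Its error analysis on nonuniform meshes has therefore relied on a fixed self-adjoint principal part. We prove a Gr\"onwall inequality for the L2 formula that applies to all time-dependent monotone or one-sided Lipschitz operators in a Hilbert space. If the step ratios satisfy $\frac23\le\rho_k\le\min\{\frac65,1+\frac23(1-\alpha)\}$, the formula obeys the exact discrete analogue of the fractional energy inequality, and the method is contractive for monotone operators. The Gr\"onwall inequality also holds when $\frac23\le\rho_k\le1+c_0(1-\alpha)^{2/3}+K/k$, where $c_0>0$ is absolute and $K$ is arbitrary. This class contains every standard graded mesh, and the stability constant does not depend on $\alpha$. The exponent $2/3$ is sharp as $\alpha\to1$: beyond this scale there are exponentially growing numerical solutions, even for symmetric positive definite operators. For solutions with the usual initial singularity we obtain the rate $\mathcal O(N^{-\min\{r\alpha,3-\alpha\}})$ on graded meshes, and order $3-\alpha$ at positive times whenever $r>3-\alpha$.
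\end{abstract}

\noindent\textbf{Keywords.} Subdiffusion equation, L2 method, nonuniform meshes, monotone operators, fractional Gr\"onwall inequality, step-ratio threshold

\smallskip
\noindent\textbf{AMS subject classifications.} 35R11, 65M12, 65M15, 47H05

\section{Introduction}

Evolution equations with a fractional time derivative describe transport with memory, for instance in porous or crowded media. We study the subdiffusion problem
\begin{equation}\label{model}
\partial_t^\alpha u(t)+A(t)u(t)=f(t),\quad 0<t\le T,\qquad u(0)=u^0,
\end{equation}
in a real Hilbert space $H$, with the Caputo derivative
\[
\partial_t^\alpha u(t)=\int_0^t\omega(t-s)u'(s)\dd s,\qquad \omega(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad 0<\alpha<1.
\]
The operators $A(t)$ may be nonlinear, non-self-adjoint or multivalued, and need not be regular in $t$. We assume only that, for some $\lambda\ge0$,
\begin{equation}\label{mono}
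(A(t)v-A(t)w,\,v-w)\ge-\lambda\norm{v-w}^2 .
\end{equation}
This covers diffusion and convection--diffusion with time-dependent coefficients, the $p$-Laplacian, the Allen--Cahn equation and variational inequalities. The stability of \eqref{model} follows from Alikhanov's inequality \cite{Al10}, whose integrated form is
\begin{equation}\label{contineq}
\norm{v(t)}^2\le\norm{v(0)}^2+2\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\,(\partial_s^\alpha v(s),v(s))\dd s .
\end{equation}

The standard interpolation-based discretizations were first analyzed on uniform meshes. They include the L1 scheme \cite{LX07} and the L2-1$_\sigma$ scheme \cite{Al15}, whose orders do not exceed two. Quadratic interpolation on every interval gives order $3-\alpha$ \cite{GSZ,LvXu}. Lv and Xu \cite{LvXu} proved this for the L2 scheme for linear subdiffusion by recombining its coefficients. Still on uniform meshes, Alikhanov and Huang \cite{AH} used a two-step energy to treat time-dependent coefficients for a variant of L2. Wang, Xiao, and Zou \cite{WXZ} proved contractivity of a quadratic scheme under a strengthened form of \eqref{mono}.

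Solutions are typically singular at $t=0$, which calls for graded meshes \cite{SOG}. Kopteva \cite{Ko21} factored the L2 operator into two M-matrices and obtained sharp pointwise-in-time error bounds on such meshes. She later treated semilinear equations \cite{Ko24}, and Kopteva and Wang \cite{KW} analyzed the backward L2 scheme in a similar way.

On general nonuniform meshes, the main tool for the L1 and L2-1$_\sigma$ schemes is the discrete fractional Gr\"onwall inequality of Liao, McLean, and Zhang \cite{LMZ}. It needs monotone coefficients, which the L2 formula lacks. For L2, Quan and Wu \cite{QW} proved $H^1$-stability, and Liao, Liu, and Zhao \cite{LLZ} proved an energy law for the Cahn--Hilliard equation. Recently Quan, Wang, Wang, and Yang \cite{QWWY} obtained optimal $L^2$ error estimates for $A=-\Delta$ when the step ratios $\rho_k$ lie in $[0.86,1.16]$. Their proof uses a cross-row recombination and computer-verified polynomial inequalities. These analyses of L2 on nonuniform meshes test the equation with a combination of two time levels, and so they use that the principal part is a fixed self-adjoint operator. Under \eqref{mono} alone, one can test only with the current value.

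The present paper gives a nonlinear stability theory for the L2 method on nonuniform meshes, and determines how fast the steps may grow. We work with the two mesh conditions
\begin{align}
\tfrac23&\le\rho_k\le R_\alpha:=\min\bigl\{\tfrac65,\ 1+\tfrac23(1-\alpha)\bigr\},&&k\ge2,\tag{M1}\label{M1}\\
\tfrac23&\le\rho_k\le 1+c_0(1-\alpha)^{2/3}+K/k,&&k\ge2.\tag{M2}\label{M2}
\end{align}
Here $c_0\in(0,1]$ is an absolute constant and $K\ge1$ is arbitrary. Condition \eqref{M1} contains the range of \cite{QWWY} for $\alpha\le0.76$, and \eqref{M2} contains every standard graded mesh. The results are as follows.
\begin{itemize}
\item Under \eqref{M1}, the L2 formula satisfies the exact analogue of \eqref{contineq} (Theorem~\ref{thm:exact}). Under either condition it satisfies a fractional Gr\"onwall inequality, with a stability constant independent of $\alpha$ (Theorems~\ref{thm:comp} and~\ref{thm:gron}).
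\item The error rates known for the heat operator hold for all problems satisfying \eqref{mono}, under the same kind of regularity assumption on the solution (Theorems~\ref{thm:err} and~\ref{thm:point}).
\item The largest admissible step ratio is $1+\Theta((1-\alpha)^{2/3})$ as $\alpha\to1$ (Theorem~\ref{thm:sharp}). In particular, the $\alpha$-independent range of \cite{QWWY} cannot be carried over to general monotone problems.
\end{itemize}

We start from the recombination of \cite{LvXu,Ko21,QWWY}, with level-dependent parameters as in \cite{Ko21}. We choose the parameters as small as possible by a backward recursion. This leads to an energy identity in the spirit of Dahlquist's G-stability \cite{Da}, which Alikhanov and Huang \cite{AH} also used for a uniform mesh. As $\alpha\to1$ the L2 formula becomes BDF2, for which variable steps destroy G-stability \cite{DLN}. The exponent $2/3$ measures how much of this stability the memory restores. At frequency $\theta$, a step ratio $1+\eps$ supplies energy at a rate of order $\eps\theta^2$. The dissipation of BDF2 removes it at a rate of order $\theta^4$, and the memory at a rate of order $(1-\alpha)\theta$. The three rates balance when $\eps\sim(1-\alpha)^{2/3}$.

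Section~\ref{sec2} describes the L2 coefficients. Section~\ref{sec3} introduces the recombination and the energy identity, and Section~\ref{sec4} proves stability. Error estimates are given in Section~\ref{sec5} and the instability examples in Section~\ref{sec6}. Section~\ref{sec7} concludes. The appendix contains the elementary coefficient bounds, all of which can be checked by hand.

We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $H$, and set $\gamma:=1-\alpha$ and $x_+:=\max\{x,0\}$. Generic positive constants $c,C$ and the constants in $\mathcal O(\cdot)$ are absolute unless a dependence is stated.

\section{Preliminaries on the L2 approximation}\label{sec2}

Let $0=t_0<t_1<\dots<t_N=T$, $\tau_j=t_j-t_{j-1}$, $\rho_j=\tau_j/\tau_{j-1}$ and $\delta_jv=v^j-v^{j-1}$. The L2 formula is
\[
L_nv:=\partial_t^\alpha(\Pi_nv)(t_n).
\]
Here $\Pi_1v$ is the linear interpolant on $[t_0,t_1]$. For $n\ge2$, $\Pi_nv$ is the quadratic through $t_{j-1},t_j,t_{j+1}$ on $[t_{j-1},t_j]$ for $j<n$, and the last of these quadratics is also used on $[t_{n-1},t_n]$. The L2 scheme for \eqref{model} is
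\begin{equation}\label{scheme}
L_nu+A(t_n)u^n=f(t_n),\qquad 1\le n\le N.
\end{equation}
For comparison we use the L1 formula
\[
D_nv:=\sum_{j=1}^na_{n,j}\delta_jv,\qquad a_{n,j}:=\frac1{\tau_j}\int_{t_{j-1}}^{t_j}\omega(t_n-s)\dd s .
\]
Integration by parts gives
\begin{equation}\label{marchaud}
\partial_t^\alpha v(t)=\omega(t)\bigl(v(t)-v(0)\bigr)+\int_0^t|\omega'(t-s)|\bigl(v(t)-v(s)\bigr)\dd s .
\end{equation}

Fix $n\ge2$. Put $\rho=\rho_n$, $x_i=t_n-t_{n-i}$ and $h_i=x_i-x_{i-1}=\tau_{n-i+1}$. Write $\Pi_nv(t_n-x)=\sum_{i=0}^n\varphi_i(x)v^{n-i}$. For $x>x_n$ set $\varphi_n=1$ and $\varphi_i=0$, $i<n$. By \eqref{marchaud},
\begin{equation}\label{Lb}
L_nv=d_n\sum_{i=1}^nb_{n,i}(v^n-v^{n-i}),\qquad d_nb_{n,i}=\int_0^\infty|\omega'(x)|\varphi_i(x)\dd x,
\end{equation}
where $d_n$ is fixed by the normalization $\sum_ib_{n,i}=1$. On $[0,x_2]$ the interpolant is a single quadratic, with $\varphi_1=x(x_2-x)/(h_1h_2)$ and $\varphi_2=x(x-x_1)/(x_2h_2)$. Integrating these explicitly, we find
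\begin{equation}\label{b12}
d_n=\frac{(\alpha+2\rho)\,x_2^{-\alpha}}{\rho\,\Gamma(3-\alpha)},\qquad
b_{n,1}=\frac{\alpha(1+\rho)^2}{\alpha+2\rho}-\kappa J_1,\qquad
b_{n,2}=\frac{\alpha\rho(\gamma-\rho)}{\alpha+2\rho}+\kappa J_2,
\end{equation}
and $b_{n,i}=\kappa\int_{x_2}^\infty\varphi_iw\dd x$ for $i\ge3$. Here
\[
\kappa:=\frac{\alpha\gamma(1+\gamma)\rho}{\alpha+2\rho}\le\alpha\gamma,\qquad w(x):=\frac{x_2^\alpha}{x^{1+\alpha}},\qquad
J_1:=-\int_{x_2}^\infty\varphi_1w\dd x,\qquad J_2:=\int_{x_2}^\infty\varphi_2w\dd x .
\]
For $n=1$ we have $d_1=a_{1,1}$ and $b_{1,1}=1$. Let $B_{n,i}:=\sum_{l\ge i}b_{n,l}$ denote the tail sums.

\begin{lemma}\label{lem:coef}
Assume that $\rho_k\ge\frac23$ for all $k\ge2$, and let $n\ge2$.
\begin{itemize}
\item[(i)] For $3\le i\le n$ we have $b_{n,i}\ge0$. If also $i<n$, then $b_{n,i}\ge\frac14\kappa h_{i+1}w(x_{i+1})$.
\item[(ii)] For $3\le i\le n$ we have $B_{n,i}\ge\frac\kappa\alpha(x_2/x_i)^\alpha$, that is, $d_nB_{n,i}\ge\omega(x_i)$. If also $i<n$, then $B_{n,i}\le\frac\kappa\alpha(x_2/x_i)^\alpha+\kappa(h_i+h_{i+1})w(x_{i-1})$.
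\item[(iii)] $0\le J_1\le\frac3{20}$ and $J_2\ge0$. If $n\ge3$, then $J_2\le1$.
\item[(iv)] If $n=2$, or if $\rho_n,\rho_{n-1}\le\frac65$, then $J_2\ge\frac13J_1+\frac1{10}$. In particular $J_2\ge J_1$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{appA}. Since $(1+\rho)^2-(1+\gamma)(\alpha+2\rho)=(\rho-\gamma)^2$, the lemma and \eqref{b12} give
\begin{equation}\label{crude}
b_{n,1}\ge\alpha\bigl(1+\tfrac\gamma2\bigr),\qquad b_{n,2}\ge-\tfrac12\rho_n,\qquad\sum_i|b_{n,i}|\le1+\rho_n,\qquad d_n\ge\tfrac25a_{n,n}.
\end{equation}
For the last bound we used $a_{n,n}=\tau_n^{-\alpha}/\Gamma(2-\alpha)$ and $x_2\le\frac52\tau_n$. Thus $b_{n,2}$ is the only weight that can be negative. From now on $\rho_k\ge\frac23$ is assumed, except in Remark~\ref{rem:lower}.

\section{Recombination of the L2 operator and its energy identity}\label{sec3}

\subsection{Backward recombination}

Fix an integer $n_0$ with $1\le n_0\le N$. The levels up to $n_0$ will be treated as starting values. Define
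\begin{equation}\label{eta}
\eta_N:=0,\qquad\eta_{n-1}:=\frac{(-b_{n,2})_+}{b_{n,1}-\eta_n}\quad(n=N,\dots,n_0+1),\qquad\eta_j:=0\quad(0\le j<n_0).
\end{equation}
We call the recursion \emph{admissible} if $\eta_n<b_{n,1}$ for $n>n_0$ and $0\le\eta_j\le\frac12$ for all $j$. In that case set
\[
\sigma_j:=\frac{2\eta_j}{1-\eta_j}\in[0,2],\qquad
\bar v^j:=\frac{v^j-\eta_jv^{j-1}}{1-\eta_j}=v^j+\frac{\sigma_j}2\delta_jv,\qquad
\hat v^j:=v^j+\sigma_j\delta_jv,
\]
with $\bar v^0=\hat v^0=v^0$. For $n>n_0$ let
\[
q_{n,n-1}:=b_{n,1}-\eta_n,\qquad q_{n,j}:=b_{n,n-j}+\eta_{j+1}q_{n,j+1}\quad(j=n-2,\dots,0).
\]
Put $p_{n,j}:=q_{n,j}(1-\eta_j)/(1-\eta_n)$ and $\bar d_n:=(1-\eta_n)d_n$. Comparing the coefficients of each $v^j$ in \eqref{Lb} gives $L_nv=\bar d_n(\bar v^n-\sum_{j<n}p_{n,j}\bar v^j)$. Taking $v$ constant shows that $\sum_{j<n}p_{n,j}=1$. Hence
\begin{equation}\label{recomb}
L_nv=\bar L_n\bar v,\qquad\text{where}\quad\bar L_n\Psi:=\bar d_n\sum_{j<n}p_{n,j}(\Psi_n-\Psi_j).
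\end{equation}

\begin{lemma}\label{lem:p}
Suppose that the recursion is admissible, and let $n>n_0$.
\begin{itemize}
\item[(i)] $p_{n,j}\ge0$ for all $j<n$, and $p_{n,n-i}\ge\frac12b_{n,i}$ for $i\ge3$.
\item[(ii)] $p_{n,n-1}=\bigl(\min\{b_{n,1},\,b_{n,1}+b_{n,2}\}-\eta_n\bigr)/(1-\eta_n)$.
\item[(iii)] If $n\ge3$ and $\Psi$ is a nondecreasing real sequence, then $\bar L_n\Psi\ge\frac15D_n\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eta}, $\eta_{n-1}q_{n,n-1}=(-b_{n,2})_+$. This gives (ii) and $q_{n,n-2}=(b_{n,2})_+$. Lemma~\ref{lem:coef}(i) then gives $q_{n,n-i}\ge b_{n,i}\ge0$ for $i\ge3$, and (i) follows.

The coefficient of $\delta_j\Psi$ in $\bar L_n\Psi$ is $\bar a_j=\bar d_n\sum_{l<j}p_{n,l}$, which is nondecreasing in $j$. For $j\le n-2$, summing the recursion for $q$ and using Lemma~\ref{lem:coef}(ii) gives
\[
\bar a_j=d_n\bigl(B_{n,n-j+1}+\eta_jq_{n,j}\bigr)\ge\omega(t_n-t_{j-1}).
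\]
On the other hand, $a_{n,j}\le\omega(t_n-t_j)$ and $t_n-t_{j-1}\le\frac52(t_n-t_j)$. Next, $\bar a_{n-1}\ge\bar a_{n-2}\ge\omega(t_n-t_{n-3})\ge\frac15\omega(\tau_n)$, because $t_n-t_{n-3}\le\frac{19}4\tau_n$. Finally, $\bar a_n=\bar d_n\ge\frac15a_{n,n}$ by \eqref{crude}. So $\bar a_j\ge\frac15a_{n,j}$ for every $j$.
\end{proof}

\subsection{The energy identity}

The next identity keeps $v^n$, rather than $\bar v^n$, as the test function.

\begin{lemma}\label{lem:id}
Let $E^j:=\norm{v^j}^2+\norm{\hat v^j}^2$. If the recursion is admissible, then for $n>n_0$,
\begin{equation}\label{id}
\frac4{\bar d_n}(L_nv,v^n)=E^n-\sum_{j<n}p_{n,j}E^j+Q_n,
\end{equation}
where
\begin{equation}\label{Q}
Q_n:=\sum_{j<n}p_{n,j}\bigl(\norm{v^n-v^j}^2+\norm{v^n-\hat v^j}^2\bigr)-\sigma_n^2\norm{\delta_nv}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use $2\bar v=v+\hat v$ in \eqref{recomb}. Then apply
\[
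2(a-b,v^n)=\norm a^2-\norm b^2+\norm{v^n-b}^2-\norm{v^n-a}^2
\]
to the pairs $(a,b)=(v^n,v^j)$ and $(a,b)=(\hat v^n,\hat v^j)$.
\end{proof}

We first give an explicit condition under which $Q_n$ is nonnegative.

\begin{lemma}\label{lem:explicit}
Assume that $\rho_k\le R_\alpha$ for $k\ge\max\{n_0,2\}$. Then the recursion is admissible, $\sigma_j\le1$ for all $j$, and
\begin{equation}\label{margin}
p_{n,n-1}-\sigma_n^2\ge\frac{\alpha\gamma(1-\alpha+2\alpha^2)}{2(1+\alpha)^2}>0,\qquad n>n_0 .
\end{equation}
In particular, $Q_n\ge0$ for $n>n_0$.
\end{lemma}

\begin{proof}
Let $\eta_*=\alpha/(1+2\alpha)$ and $s_0=\alpha(1+\gamma/2)$, so that $\eta_*<s_0\le1$. In Appendix~\ref{appB} we show that
\begin{equation}\label{invariant}
\eta_*(b_{n,1}-\eta_*)+b_{n,2}\ge0,\qquad n>n_0 .
\end{equation}
Since $b_{n,1}\ge s_0$, downward induction in \eqref{eta} gives $0\le\eta_j\le\eta_*$ for all $j$. Thus the recursion is admissible and $\sigma_j\le2\alpha/(1+\alpha)$. By \eqref{b12} and $J_2\ge J_1$,
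\[
b_{n,1}+b_{n,2}\ge\alpha\Bigl(1+\gamma\,\frac{1+\rho_n}{\alpha+2\rho_n}\Bigr)\ge s_0 .
\]
The function $\eta\mapsto(s_0-\eta)/(1-\eta)$ is nonincreasing. So Lemma~\ref{lem:p}(ii) yields
\[
p_{n,n-1}-\sigma_n^2\ge\frac{s_0-\eta_*}{1-\eta_*}-\frac{4\alpha^2}{(1+\alpha)^2},
\]
and the right-hand side equals the bound in \eqref{margin}.
\end{proof}

\subsection{Dissipation estimates for $\alpha$ close to one}

Under \eqref{M2} a single $Q_n$ can be negative. We split it into a loss and two nonnegative parts,
\[
G_n:=(1-\sigma_n)_+\norm{\delta_nv}^2+\tfrac12\norm{\delta_nv-\sigma_{n-1}\delta_{n-1}v}^2,\qquad
W_n:=\sum_{i=3}^np_{n,n-i}\norm{v^n-v^{n-i}}^2 .
\]
The first is a local dissipation of BDF2 type. The second comes from the memory.

\begin{lemma}\label{lem:near1}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Let $n_0\ge2$, and let $\eps_n$ be nonincreasing, with $\gamma/\eps_0\le\eps_n\le\frac15$ and $\rho_n\le1+\eps_n$ for $n\ge n_0$. Then the recursion is admissible, and for $n>n_0$,
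\begin{gather}
\sigma_{n-1}\le1+4\eps_n-(1-\rho_n)_+,\qquad p_{n,n-1}\ge1-\eps_n,\label{sig}\\
Q_n\ge G_n+W_n-13\eps_n\norm{\delta_nv}^2 .\label{Qlow}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta=\rho_n^2/(1+2\rho_n)$, which lies in $[\frac4{21},\frac12]$. By \eqref{b12} and Lemma~\ref{lem:coef}(iii),
\begin{equation}\label{bdf}
b_{n,1}=1+\zeta+\mathcal O(\gamma),\qquad b_{n,2}=-\zeta+\mathcal O(\gamma).
\end{equation}
We show by downward induction that $0\le\sigma_n\le1+4\eps_n$, which implies $\eta_n<\frac12$. This is true for $n=N$. Suppose it holds at a level $n>n_0$. For small $\eps_0$ we have $b_{n,2}<0$, $b_{n,1}>\eta_n$ and
\[
\sigma_{n-1}=\frac{-2b_{n,2}}{b_{n,1}+b_{n,2}-\eta_n}=\zeta(2+\sigma_n)+\mathcal O(\gamma)=1+(3\zeta-1)+\zeta(\sigma_n-1)+\mathcal O(\gamma).
\]
Now $3\zeta-1=(\rho_n-1)\frac{1+3\rho_n}{1+2\rho_n}\le\frac32\eps_n-(1-\rho_n)_+$ and $\zeta(\sigma_n-1)\le2\eps_n$. The remainder is at most $\frac12\eps_n$ if $\eps_0$ is small. This proves the first bound in \eqref{sig} and closes the induction. The second bound follows from Lemma~\ref{lem:p}(ii), since $b_{n,1}+b_{n,2}=1+\mathcal O(\gamma)$.

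In \eqref{Q}, the term $j=n-1$ equals $p_{n,n-1}(\norm{\delta_nv}^2+\norm{\delta_nv-\sigma_{n-1}\delta_{n-1}v}^2)$. We have $p_{n,n-1}\ge\frac12$ and $p_{n,n-1}-\sigma_n^2\ge(1-\sigma_n)_+-13\eps_n$. The other terms of the sum are at least $W_n$, and \eqref{Qlow} follows.
\end{proof}

The loss in \eqref{Qlow} is controlled by the dissipation over a window of earlier levels.

\begin{lemma}\label{lem:window}
Under the assumptions of Lemma~\ref{lem:near1}, let $2n_0<n\le N$ and suppose that $\eps_m\le2\eps_n$ for $m\ge n/2$. Let $\ell$ be an integer with $6\le\ell\le n/2$ and $\eps_n\ell\le1$. Then, with an absolute constant $C_1$,
\begin{equation}\label{window}
\norm{\delta_nv}^2\le C_1\Bigl(\ell\sum_{m=n-\ell}^nG_m+\min\Bigl\{\frac{W_n}{\gamma\ell},\ \frac1{\ell^2}\max_{j\le n}\norm{v^j}^2\Bigr\}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Xi^2=\ell\sum_{m=n-\ell}^nG_m$. For $n-\ell\le m\le n$ let $S_m=\prod_{k=m}^{n-1}\sigma_k$. By \eqref{sig}, $S_m\le\exp(8\eps_n\ell)\le C$. Telescoping gives
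\[
\delta_nv=S_m\delta_mv+\sum_{k=m+1}^nS_k(\delta_kv-\sigma_{k-1}\delta_{k-1}v).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Sm}
\norm{\delta_nv-S_m\delta_mv}\le C\,\Xi .
\end{equation}
Let $\Sigma=\sum_{m=n-\ell}^{n-1}(1-\sigma_m)_+$. If $\Sigma\ge\frac12$, the first term in the definition of $G_m$ shows that $\norm{\delta_mv}^2\le2\Xi^2$ for some $m$ in the window. Then \eqref{Sm} gives $\norm{\delta_nv}\le C\Xi$, and \eqref{window} holds.

Suppose now that $\Sigma<\frac12$. Then $S_m\ge1-\Sigma\ge\frac12$. Divide \eqref{Sm} by $S_m$ and sum over $n-l<m\le n$. Since $\sum_mS_m^{-1}\ge cl$, we obtain
\begin{equation}\label{avg}
\norm{\delta_nv}^2\le C\bigl(\Xi^2+l^{-2}\norm{v^n-v^{n-l}}^2\bigr),\qquad1\le l\le\ell .
\end{equation}
The choice $l=\ell$ gives \eqref{window} with the second entry of the minimum.

For the first entry, note that \eqref{sig} implies $|\rho_{m+1}-1|\le4\eps_{m+1}+(1-\sigma_m)_+$. The sum of these quantities over the window is bounded, so the steps $\tau_{n-\ell},\dots,\tau_n$ are comparable up to an absolute factor. Moreover $\kappa\ge c\gamma$, because $\alpha\ge\frac12$. Lemmas~\ref{lem:coef}(i) and~\ref{lem:p}(i) therefore give
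\[
p_{n,n-l}\ge c\gamma\,\frac{h_{l+1}x_2}{x_{l+1}^2}\ge\frac{c\gamma}{l^2},\qquad3\le l\le\ell .
\]
Averaging \eqref{avg} over $3\le l\le\ell$ completes the proof.
\end{proof}

\section{Nonlinear stability}\label{sec4}

For a target level $M>n_0$, define
\[
\pi_M:=1,\qquad\pi_j:=\sum_{n=j+1}^M\pi_np_{n,j}\quad(n_0<j<M).
\]
Up to scaling, these are the complementary kernels of \cite{LMZ} for $\bar L$. The number $\pi_j$ is the probability that the strictly decreasing Markov chain with transition probabilities $p_{n,j}$, started at $M$, visits $j$. Hence
\begin{equation}\label{pi}
0\le\pi_j\le1,\qquad\pi_{j-1}\ge p_{j,j-1}\pi_j\quad(j>n_0+1).
\end{equation}
Exchanging the order of summation shows that, for every sequence $X$,
\begin{equation}\label{sum}
\sum_{n=n_0+1}^M\pi_n\Bigl(X^n-\sum_{j<n}p_{n,j}X^j\Bigr)=X^M-\sum_{j\le n_0}\pi_j'X^j,\qquad\pi_j':=\sum_{n=n_0+1}^M\pi_np_{n,j}.
\end{equation}
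Here $\pi_j'\ge0$, and taking $X$ constant gives $\sum_j\pi_j'=1$.

We first obtain the discrete form of \eqref{contineq}. Since $L$ is triangular with positive diagonal, there are unique numbers $P_{N,n}$ such that $\sum_{n=1}^NP_{N,n}L_nv=v^N-v^0$ for all $v$.

\begin{theorem}[Discrete energy inequality]\label{thm:exact}
Under \eqref{M1} we have $P_{N,n}\ge0$, and every sequence in $H$ satisfies
\begin{equation}\label{exact}
\norm{v^N}^2\le\norm{v^0}^2+2\sum_{n=1}^NP_{N,n}(L_nv,v^n).
\end{equation}
In particular, if \eqref{mono} holds with $\lambda=0$, then any two solutions of \eqref{scheme} with the same $f$ satisfy $\norm{u^n-\tilde u^n}\le\norm{u^0-\tilde u^0}$ for all $n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:explicit} with $n_0=1$. The first row also has the form \eqref{recomb}, with $\bar d_1=(1-\eta_1)d_1$ and $p_{1,0}=1$. It satisfies \eqref{id} with $Q_1=(2-\sigma_1^2)\norm{\delta_1v}^2\ge0$. We may therefore use \eqref{sum} with $n_0=0$ and $M=N$.

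Since $\eta_N=0$, the choice $X=\bar v$ shows that $P_{N,n}=\pi_n/\bar d_n\ge0$. The choice $X=E$ gives \eqref{exact}, because $Q_n\ge0$, $E^N=2\norm{v^N}^2$ and $E^0=2\norm{v^0}^2$. For $v=u-\tilde u$ we have $(L_nv,v^n)\le0$, and we apply \eqref{exact} on each initial part of the mesh.
\end{proof}

The next theorem is the main stability result. It bounds the L2 solution by any nondecreasing barrier for the scalar L1 formula.

\begin{theorem}[Comparison principle]\label{thm:comp}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let the mesh satisfy \eqref{M1} or \eqref{M2}. Let $\Psi$ be nondecreasing, and suppose that
\[
\norm{v^0}^2\le\Psi_0,\qquad(L_nv,v^n)\le D_n\Psi\quad(1\le n\le N).
\]
Then $\norm{v^n}^2\le C_0\Psi_n$ for $0\le n\le N$. The constant $C_0\ge1$ is absolute under \eqref{M1} and depends only on $K$ under \eqref{M2}.
\end{theorem}

\begin{proof}
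\emph{Step 1: constants.} With $C_1$ from Lemma~\ref{lem:window} and $\eps_0$ from Lemma~\ref{lem:near1}, choose successively
\begin{gather*}
a=\min\Bigl\{1,\frac1{65C_1}\Bigr\},\qquad c_1\in\Bigl(0,\frac a{72}\Bigr]\ \text{ with }\ 26C_1(2c_1)^{3/2}\le a^{1/2},\\
\gamma_0=(\eps_0c_1)^3,\qquad c_0=\min\bigl\{c_1,\tfrac13\gamma_0^{1/3}\bigr\}.
\end{gather*}
Under \eqref{M1} take $n_0=2$. Under \eqref{M2} take an integer $n_0\ge2$, depending only on $K$, such that
\[
\frac K{n_0}\le\min\Bigl\{\frac a{72},\frac{\gamma_0}3\Bigr\},\qquad\frac{208\,C_1K^2}{a\,n_0}\le\frac12 .
\]
In the rest of the proof, $C$ may depend on $K$. Write $Y_n=\max_{j\le n}\norm{v^j}^2$.

\emph{Step 2: the first levels.} We have $D_n\Psi\le a_{n,n}\Psi_n\le\frac52d_n\Psi_n$. By \eqref{Lb} and \eqref{crude}, and since $\rho_n\le2+K$,
\[
\norm{v^n}^2\le C\,Y_{n-1}^{1/2}\norm{v^n}+\tfrac52\Psi_n .
\]
By induction, $Y_n\le C\Psi_n$ for $n\le2n_0$. So we may assume that $N>2n_0$.

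\emph{Step 3: summation.} The recursion will be seen to be admissible in both cases below. By \eqref{id} and Lemma~\ref{lem:p}(iii), the sequence $X=E-20\Psi$ satisfies $X^n-\sum_jp_{n,j}X^j\le-Q_n$ for $n>n_0$. For $2n_0<M\le N$, \eqref{sum} and Step 2 give
\begin{equation}\label{master}
\norm{v^M}^2+\sum_{n=n_0+1}^M\pi_nQ_n\le C\Psi_M .
\end{equation}
Suppose that \eqref{M1} holds, or that \eqref{M2} holds and $\gamma\ge\gamma_0$. In the latter case $c_0\gamma^{2/3}$ and $K/n_0$ are both at most $\min\{\frac1{10},\frac\gamma3\}$. So in both cases $\rho_k\le R_\alpha$ for $k\ge n_0$. Lemma~\ref{lem:explicit} gives admissibility and $Q_n\ge0$, and the theorem follows.

\emph{Step 4: condition \eqref{M2} with $\gamma<\gamma_0$.} Set
\[
\eps_n=c_1\gamma^{2/3}+K/n,\qquad\ell_n=\bigl\lfloor(a/\eps_n)^{1/2}\bigr\rfloor .
\]
For $n\ge n_0$ we have $\gamma/\eps_0\le\eps_n\le a/36$, so Lemma~\ref{lem:near1} applies. Also $6\le\ell_n\le\sqrt n$ and $\eps_n\ell_n\le\frac16$, so Lemma~\ref{lem:window} applies with $\ell=\ell_n$ for $n>2n_0$.

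We multiply \eqref{window} by $13\eps_n$ and use $\frac12(a/\eps_n)^{1/2}\le\ell_n\le(a/\eps_n)^{1/2}$. If $\eps_n\le2c_1\gamma^{2/3}$, take the first entry of the minimum. Its coefficient is
\[
\frac{13C_1\eps_n}{\gamma\ell_n}\le26C_1(2c_1)^{3/2}a^{-1/2}\le1 .
\]
Otherwise $\eps_n\le2K/n$, and we take the second entry. In both cases, for $2n_0<n\le M$,
\begin{equation}\label{loss}
13\eps_n\norm{\delta_nv}^2\le\frac1{5\ell_n}\sum_{m=n-\ell_n}^nG_m+W_n+\frac{208\,C_1K^2}{a\,n^2}\,Y_M .
\end{equation}

Multiply \eqref{loss} by $\pi_n$ and sum over $n$. If $n-\ell_n\le m\le n$, then \eqref{pi} and \eqref{sig} give $\pi_m\ge(1-2\eps_n\ell_n)\pi_n\ge\frac23\pi_n$. Also $\ell_m\le\ell_n\le2\ell_m$, since $\eps_n\le\eps_m\le2\eps_n$. Hence a given $m$ lies in at most $3\ell_m$ windows. The total coefficient of $G_m$ is therefore at most $\frac15\cdot\frac32\cdot3\,\pi_m\le\pi_m$. The last terms in \eqref{loss} sum to at most $\frac12Y_M$, by the choice of $n_0$. The losses at the levels $n_0<n\le2n_0$ sum to at most $C\Psi_M$, by Step 2. Thus \eqref{Qlow} yields
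\[
\sum_{n=n_0+1}^M\pi_nQ_n\ge-\tfrac12Y_M-C\Psi_M .
\]
By \eqref{master}, $\norm{v^M}^2\le\frac12Y_M+C\Psi_M$. Taking the maximum over $M\le n$ gives $Y_n\le C\Psi_n$.
\end{proof}

To pass to a Gr\"onwall inequality we need an exponential barrier.

\begin{lemma}\label{lem:Z}
Let $\mu>0$ and $Z_n=(\mu t_n)^\alpha+e^{\mu t_n}$. If $\mu\tau_j\le1$ for all $j$, then $D_nZ\ge\frac19\mu^\alpha Z_n$.
\end{lemma}

\begin{proof}
By \eqref{marchaud} and concavity, $D_n(t^\alpha)\ge\partial_t^\alpha t^\alpha=\Gamma(1+\alpha)\ge\frac12$. This suffices if $\mu t_n\le1$, since then $Z_n<4$. For $s\in[t_{j-1},t_j]$, the slope of the linear interpolant of $e^{\mu t}$ is at least $\mu e^{\mu s-1}$. If $\mu t_n\ge1$, it follows that
\[
D_n(e^{\mu t})\ge\frac{\mu^\alpha e^{\mu t_n-1}}{\Gamma(1-\alpha)}\int_0^1x^{-\alpha}e^{-x}\dd x\ge\mu^\alpha e^{\mu t_n-1}(1-e^{-1})\ge\tfrac29\mu^\alpha e^{\mu t_n}.
\]
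Since $Z_n\le2e^{\mu t_n}$, the proof is complete.
\end{proof}

\begin{theorem}[Fractional Gr\"onwall inequality for L2]\label{thm:gron}
Let the mesh satisfy \eqref{M1} or \eqref{M2}. Let $\lambda\ge0$ and $\mu=(18C_0\lambda)^{1/\alpha}$, and assume that $\mu\max_j\tau_j\le1$. Let $\Phi$ and $\Theta$ be nondecreasing with $\Phi_0=\Theta_0=0$. If
\[
(L_nv,v^n)\le\lambda\norm{v^n}^2+\norm{v^n}\,D_n\Phi+D_n\Theta,\qquad1\le n\le N,
\]
then, with $C$ depending only on $C_0$,
\begin{equation}\label{gron}
\norm{v^n}\le Ce^{\mu t_n}\bigl(\norm{v^0}+\Phi_n+\Theta_n^{1/2}\bigr),\qquad1\le n\le N.
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda>0$, fix $n$, and put $Y=\max_{j\le n}\norm{v^j}^2/Z_j$. By Lemma~\ref{lem:Z}, the assumptions of Theorem~\ref{thm:comp} hold up to level $n$ with
\[
\Psi_j=\norm{v^0}^2+\frac Y{2C_0}Z_j+(YZ_n)^{1/2}\Phi_j+\Theta_j .
\]
Divide the conclusion at level $j$ by $Z_j\ge1$ and maximize over $j\le n$. This gives
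\[
Y\le\tfrac12Y+C_0\bigl(\norm{v^0}^2+(YZ_n)^{1/2}\Phi_n+\Theta_n\bigr).
\]
Hence $Y\le C(\norm{v^0}^2+Z_n\Phi_n^2+\Theta_n)$, and \eqref{gron} follows from $\norm{v^n}^2\le YZ_n$. For $\lambda=0$, take $Z\equiv1$ and omit the second term of $\Psi$.
\end{proof}

\begin{remark}
The step restriction in Theorem~\ref{thm:gron} implies $d_n>\lambda$. By Minty's theorem, \eqref{scheme} is then uniquely solvable whenever each $A(t_n)+\lambda I$ is maximal monotone.

Theorem~\ref{thm:gron} also covers Galerkin schemes whose space $V_n\subset H$ changes at every step. Suppose that $u^n\in V_n$ and $(L_nu,\phi)+\mathsf a_n(u^n,\phi)=(f(t_n),\phi)$ for all $\phi\in V_n$, where $\mathsf a_n(\phi,\phi)\ge0$. Then $(L_nu,u^n)\le\norm{f(t_n)}\norm{u^n}$, so \eqref{gron} applies with no relation between the spaces. A recombined test function would in general not belong to $V_n$.
\end{remark}

\section{Convergence}\label{sec5}

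Throughout this section $u\in C([0,T];H)\cap C^3((0,T];H)$ solves \eqref{model}, and for some $\beta\in(0,1]$,
\begin{equation}\label{reg}
\norm{\partial_t^lu(t)}\le C_ut^{\beta-l},\qquad l=1,3.
\end{equation}
The case $\beta=\alpha$ is the usual assumption, as in \cite{QWWY}. We take \eqref{reg} as a hypothesis, since it does not follow from \eqref{mono}. Let $u^n$ solve \eqref{scheme}. Put $e^n=u(t_n)-u^n$, and let $r^n$ be the L2 formula applied to the exact solution minus $\partial_t^\alpha u(t_n)$. Then $e^0=0$, and \eqref{mono} gives
\begin{equation}\label{erreq}
(L_ne,e^n)\le\lambda\norm{e^n}^2+\norm{r^n}\norm{e^n}.
\end{equation}
Truncation bounds of the following type appear in \cite{Ko21,QW}. We include a proof to keep track of the dependence on $\alpha$.

\begin{lemma}\label{lem:trunc}
Assume \eqref{reg} and either \eqref{M1} or \eqref{M2}. Let $X_n:=\max_{j\le n}\tau_j^{3-\alpha}t_j^{\alpha+\beta-3}$. Then, with $C$ depending only on $C_u$, $\beta$ and $K$,
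\begin{equation}\label{trunc}
\norm{r^n}\le C\Bigl(t_n^{-1-\alpha}\sum_{t_j\le t_n/2}\tau_j^4t_j^{\beta-3}+t_n^{\beta-3}\max_{t_n/2<t_j\le t_n}\tau_j^{3-\alpha}\Bigr)\le Ct_n^{-\alpha}X_n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{marchaud}, $r^n=\int_0^{t_n}|\omega'(t_n-s)|(u-\Pi_nu)(s)\dd s$. We claim that for $s\in[t_{j-1},t_j]$,
\[
\norm{(u-\Pi_nu)(s)}\le C\tau_j^2t_j^{\beta-3}\min\{\tau_j,\,t_n-s\}.
\]
If $t_0$ is not an interpolation node for this interval, this is the standard remainder bound, since the step ratios are bounded above and below. Otherwise $j\le2$. Then $\norm{(\Pi_nu)'}\le C\tau_1^{\beta-1}$ on the interval and $\norm{u(t_j)-u(s)}\le Ct_j^{\beta-1}(t_j-s)$. The claim follows because $\Pi_nu(t_j)=u(t_j)$.

On the intervals with $t_j\le t_n/2$ we use $|\omega'(t_n-s)|\le4t_n^{-1-\alpha}$. On the others, let $\tau_*$ be the largest step and use
\[
\int_0^\infty|\omega'(x)|\min\{\tau_*,x\}\dd x=\frac{\tau_*^{1-\alpha}}{\Gamma(2-\alpha)} .
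\]
This proves the first inequality. The second follows from $\tau_j\le t_j\le t_n$ and $\alpha+\beta<3$.
\end{proof}

\begin{theorem}[Error estimate for one-sided Lipschitz problems]\label{thm:err}
Assume \eqref{mono}, \eqref{reg} and the mesh conditions of Theorem~\ref{thm:gron}. Then for $1\le n\le N$,
\begin{equation}\label{err}
\norm{e^n}\le Ce^{\mu t_n}\min\bigl\{\Gamma(1-\alpha),\,1+\log(t_n/t_1)\bigr\}\max_{1\le j\le n}\tau_j^{3-\alpha}t_j^{\alpha+\beta-3},
\end{equation}
where $C$ depends only on $C_u$, $\beta$ and $K$. In particular, on the graded mesh $t_j=T(j/N)^r$ with $r\ge1$,
\begin{equation}\label{graded}
\max_{n\le N}\norm{e^n}\le Ce^{\mu T}\min\bigl\{\Gamma(1-\alpha),\,1+\log N\bigr\}\,N^{-\min\{r\beta,\,3-\alpha\}},
\end{equation}
where $C$ depends only on $C_u$, $\beta$, $r$ and $T$.
\end{theorem}

\begin{proof}
Let $\Phi_0=0$. For $j\ge1$ take either $\Phi_j=\Gamma(1-\alpha)$ or $\Phi_j=1+\log(t_j/t_1)$. In the first case $D_j\Phi=\Gamma(1-\alpha)a_{j,1}\ge t_j^{-\alpha}$. In the second case all slopes of $\Phi$ up to level $j$ are at least $1/t_j$, so $D_j\Phi\ge t_j^{-\alpha}/\Gamma(2-\alpha)\ge t_j^{-\alpha}$. By \eqref{erreq} and \eqref{trunc}, Theorem~\ref{thm:gron} applies up to level $n$ with $CX_n\Phi$ in place of $\Phi$. This proves \eqref{err}.

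On the graded mesh, $1\le\rho_k\le1+K/k$ with $K$ depending only on $r$, so \eqref{M2} holds. Since $\tau_j\le rt_j/j$, we have $\tau_j^{3-\alpha}t_j^{\alpha+\beta-3}\le CN^{-r\beta}j^{r\beta-(3-\alpha)}$. This gives \eqref{graded}.
\end{proof}

For $\beta=\alpha$, the maximum in \eqref{err} is the one obtained in \cite{QWWY} for $A=-\Delta$. The bounds remain finite as $\alpha\to1$, so they are $\alpha$-robust in the sense of \cite{CS}. Their constants involve no ellipticity or Lipschitz constant of $A(t)$.

The proof uses \eqref{mono} only for the pairs $(u(t_n),u^n)$. It therefore also applies to the incompressible time-fractional Navier--Stokes equations with $\lambda=\sup_t\norm{\nabla u(t)}_{L^\infty}$. The viscosity then enters only through this quantity and $C_u$.

A milder grading is enough for the optimal order at positive times. This was shown in \cite{Ko21,Ko24} for linear and semilinear equations. We extend it to \eqref{mono} by a weighted form of the energy identity.

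\begin{theorem}[Pointwise-in-time error estimate]\label{thm:point}
Assume \eqref{mono} and \eqref{reg}. Let $t_j=T(j/N)^r$ with $\frac{3-\alpha}{1+\beta-\alpha}<r<\frac{3-\alpha}\beta$. Then for all sufficiently large $N$,
\[
\norm{e^n}\le CN^{-(3-\alpha)}\,t_n^{\beta-(3-\alpha)/r},\qquad1\le n\le N,
\]
where $C$ depends only on $\alpha$, $\beta$, $r$, $\lambda$, $T$ and $C_u$.
\end{theorem}

\begin{proof}
Constants may depend on the listed parameters, and we may assume that $\lambda>0$. Put $\nu=\beta-(3-\alpha)/r\in(\alpha-1,0)$ and $X=N^{-(3-\alpha)}$. Since $(\tau_j/t_j)^{3-\alpha}t_j^\beta\le CXt_j^\nu$ and $\nu>-1$, the first inequality in \eqref{trunc} gives
\begin{equation}\label{rpoint}
\norm{r^n}\le CXt_n^{\nu-\alpha}.
\end{equation}
Below, $n_0$ is large but independent of $N$. Since $\rho_k\to1$, we may assume that Lemma~\ref{lem:explicit} applies.

\emph{A barrier.} Let $g^0=0$ and $g^j=t_j^\nu$ for $j\ge1$. By scaling, $t_n^{\alpha-\nu}L_ng$ is independent of $N$, and we can compute it with $t_n=1$. For large $n$ we then have $|\Pi_ng(s)|\le Cs^\nu$ on $(0,\frac12)$ and $|1-\Pi_ng(s)|\le C(1-s)$ on $(\frac12,1)$. By dominated convergence in \eqref{marchaud}, as $n\to\infty$,
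\[
t_n^{\alpha-\nu}L_ng\to\omega(1)+\int_0^1|\omega'(1-s)|(1-s^\nu)\dd s=\frac{\Gamma(1+\nu)}{\Gamma(1+\nu-\alpha)}=:2c_\nu>0 .
\]
Define $t_*$ by $8\lambda t_*^\alpha=c_\nu$. Let $Z$ be as in Lemma~\ref{lem:Z} with $\mu^\alpha=720\lambda$, and set $\Psi=\bar g+t_*^\nu Z$. For large $n_0$ we have $0<\bar g^j\le t_j^\nu$ and $ct_j^\nu\le\Psi_j\le Ct_j^\nu$ for $j\ge1$. Also $|\delta_n\Psi|\le C\Psi_n/n$ for $n>n_0$. By \eqref{recomb} and Lemmas~\ref{lem:p}(iii) and~\ref{lem:Z},
\[
\bar L_n\Psi\ge c_\nu t_n^{\nu-\alpha}+16\lambda t_*^\nu Z_n\ge8\lambda\Psi_n,\qquad n>n_0 .
\]
The last step follows by considering $t_n\le t_*$ and $t_n>t_*$ separately. Put $s_n=\bar L_n\Psi/\bar d_n$. Since $\bar d_n\le C\tau_n^{-\alpha}$ and $\tau_n\ge t_n/n$, we have $s_n\ge cn^{-\alpha}\Psi_n$.

\emph{The weighted identity.} Let $y=e^n/\Psi_n$ and $V^j=E^j/\Psi_j$, where $E^j$ is formed from $e$. For all $a,b\in H$,
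\[
2(a-b,y)=\frac{\norm a^2}{\Psi_n}-\frac{\norm b^2}{\Psi_j}+(\Psi_n-\Psi_j)\norm y^2+\frac{\norm{b-\Psi_jy}^2}{\Psi_j}-\frac{\norm{a-e^n}^2}{\Psi_n}.
\]
Apply this as in Lemma~\ref{lem:id}. Of the nonnegative terms $\norm{b-\Psi_jy}^2/\Psi_j$, keep only the one with $b=e^{n-1}$. We obtain
\[
\frac4{\bar d_n}(L_ne,y)\ge V^n-\sum_{j<n}p_{n,j}V^j+2s_n\norm y^2+p_{n,n-1}\frac{\norm{\delta_ne-(\delta_n\Psi)y}^2}{\Psi_{n-1}}-\sigma_n^2\frac{\norm{\delta_ne}^2}{\Psi_n}.
\]
By \eqref{margin} and Young's inequality, the last two terms together are at least $-Cn^{-2}\Psi_n\norm y^2$. For large $n_0$ this is at least $-s_n\norm y^2$. By \eqref{erreq} and \eqref{rpoint}, the left-hand side is at most $\frac12s_n\norm y^2+CXs_n\norm y$. Therefore
\[
V^n-\sum_{j<n}p_{n,j}V^j\le CX^2s_n=CX^2\Bigl(\Psi_n-\sum_{j<n}p_{n,j}\Psi_j\Bigr),\qquad n>n_0 .
\]
For $j\le n_0$, Theorem~\ref{thm:err} gives $\norm{e^j}\le Ct_1^\beta\le CXt_1^\nu$, and so $V^j\le CX^2\Psi_j$. By induction, $V^n\le CX^2\Psi_n$ for all $n$. Finally, $\norm{e^n}^2\le\Psi_nV^n\le CX^2t_n^{2\nu}$.
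\end{proof}

\section{Sharpness of the step-ratio condition}\label{sec6}

Let $R^*(\alpha)$ be the supremum of all $R\ge1$ for which there is a constant $C(\alpha,R)$ such that
\[
(L_nv,v^n)\le0\ \text{ for all }n\ge1\quad\Longrightarrow\quad\norm{v^n}\le C(\alpha,R)\norm{v^0}\ \text{ for all }n,
\]
on every mesh with $\frac23\le\rho_k\le R$ and in every Hilbert space.

Consider the geometric mesh $\rho_k\equiv\rho\in(1,\frac65]$. The weights in \eqref{Lb} are invariant under scaling of time. So $b_i:=b_{n,i}$ and $B_i:=B_{n,i}$ do not depend on $n$ for $n\ge i+2$. Define the symbol
\[
\Lambda(z):=1-\sum_{i\ge1}b_iz^{-i},\qquad|z|\ge1 .
\]
It is continuous by \eqref{crude}.

\begin{lemma}\label{lem:unstable}
Suppose that $\operatorname{Re}\Lambda(e^{\mathrm i\theta})<0$ for some real $\theta$. Then there are symmetric positive definite $3\times3$ matrices $A_n$ such that $L_nv+A_nv^n=0$ has an exponentially growing solution.
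\end{lemma}

\begin{proof}
Choose $z$ with $|z|>1$ and $\operatorname{Re}\Lambda(z)<0$, and let $\xi^n=z^n\in\mathbb C=\mathbb R^2$. By \eqref{Lb}, $L_n\xi/(d_nz^n)\to\Lambda(z)$. Hence there is $n_1$ such that $(L_n\xi,\xi^n)<0$ for $n\ge n_1$.

Let the real sequence $y$ solve $L_ny+\eps d_ny^n=0$ with $y^0=1$. For $\eps=0$ we have $y\equiv1$, so for small $\eps>0$ we have $y^n\ne0$ when $n<n_1$. For small $a>0$, the sequence $v^n=(y^n,a\xi^n)$ then satisfies $(L_nv,v^n)<0$ for every $n\ge1$, and $\norm{v^n}\ge a|z|^n$. With $g=-L_nv$, take
\[
A_n=\frac{gg^{\mathsf T}}{(g,v^n)}+I-\frac{v^n(v^n)^{\mathsf T}}{\norm{v^n}^2}.
\]
This matrix is symmetric positive definite and satisfies $A_nv^n=g$.
\end{proof}

\begin{theorem}[Nonlinear stability threshold]\label{thm:sharp}
For all $\alpha\in(0,1)$ we have $R^*(\alpha)\ge\max\{R_\alpha,\,1+c_0(1-\alpha)^{2/3}\}$. Moreover,
\[
\limsup_{\alpha\to1}\frac{R^*(\alpha)-1}{(1-\alpha)^{2/3}}\le c_*:=\Bigl(\frac{3\sqrt3\,\pi}8\Bigr)^{2/3}\approx1.61 .
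\]
More precisely, if $c>c_*$ and $\alpha$ is close enough to $1$, then the conclusion of Lemma~\ref{lem:unstable} holds on the geometric mesh with ratio $\rho=1+c(1-\alpha)^{2/3}$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:comp} with constant $\Psi$. For the upper bound, fix $c>c_*$ and $s>0$. Set $\theta=s\gamma^{1/3}$ and $\chi(i)=1-\cos i\theta$, and let $\gamma\to0$. With $B_\infty=\lim_iB_i\ge0$,
\begin{equation}\label{symb}
\operatorname{Re}\Lambda(e^{\mathrm i\theta})=b_1\chi(1)+b_2\chi(2)+\sum_{i\ge3}b_i\chi(i)+B_\infty .
\end{equation}
We have $\chi(2)=2\chi(1)(2-\chi(1))$, and $\zeta=\rho^2/(1+2\rho)$ satisfies $3\zeta-1=\frac43c\gamma^{2/3}(1+o(1))$. By \eqref{bdf},
\[
b_1\chi(1)+b_2\chi(2)=\chi(1)\bigl(1-3\zeta+2\zeta\chi(1)+\mathcal O(\gamma)\bigr)=\tfrac23\gamma^{4/3}\bigl(\tfrac14s^4-cs^2+o(1)\bigr).
\]

Fix $Y>0$ and let $m=\lfloor Y/\theta\rfloor$. Since $b_i\ge0$ for $i\ge3$ and $0\le\chi\le2$, summation by parts bounds the rest of \eqref{symb} by
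\begin{equation}\label{far}
B_3\chi(2)+\sum_{i=3}^mB_i\bigl(\chi(i)-\chi(i-1)\bigr)+2B_{m+1}.
\end{equation}
Here $m(\rho-1)\to0$, $m^\gamma\to1$ and $\kappa=\frac\gamma3(1+o(1))$. So Lemma~\ref{lem:coef}(ii) gives
\[
B_i=\frac{2\gamma}{3i}\bigl(1+o(1)+\mathcal O(1/i)\bigr),\qquad\text{uniformly for }3\le i\le m+1 .
\]
Also $\chi(i)-\chi(i-1)=\theta\sin i\theta+\mathcal O(\theta^2)$ and $|\chi(i)-\chi(i-1)|\le i\theta^2$. The sum in \eqref{far} is thus a Riemann sum, and \eqref{far} equals
\[
\tfrac23\gamma\theta\Bigl(\int_0^Y\frac{\sin y}y\dd y+\frac2Y+o(1)\Bigr).
\]
Letting $\gamma\to0$ and then $Y\to\infty$, we obtain
\[
\limsup_{\gamma\to0}\gamma^{-4/3}\operatorname{Re}\Lambda(e^{\mathrm i\theta})\le\tfrac23s\bigl(\tfrac14s^3-cs+\tfrac\pi2\bigr).
\]
For $s=(4c/3)^{1/2}$ the bracket equals $\frac\pi2-\frac4{3\sqrt3}c^{3/2}$, which is negative because $c>c_*$. Lemma~\ref{lem:unstable} completes the proof.
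\end{proof}

\begin{remark}
The instability occurs within the mesh class of \cite{QWWY}. Take $\rho=1.16$, $\alpha\ge0.99$ and $\cos\theta=\frac78$. By \eqref{b12} and $\sum_ib_{n,i}=1$ we have $\kappa J_2+B_3=\kappa/\alpha+\kappa J_1\le1.15\,\kappa/\alpha$. Hence \eqref{symb} gives
\[
(\alpha+2\rho)\operatorname{Re}\Lambda(e^{\mathrm i\theta})\le\tfrac\alpha8\bigl[(1+\rho)^2-\tfrac{15}4\rho(\rho-\gamma)\bigr]+2.3\,\gamma(1+\gamma)\rho<-0.01 .
\]
So the estimate of \cite{QWWY}, which holds for all $\alpha$, does not extend to arbitrary time-dependent positive definite operators.
\end{remark}

\begin{remark}\label{rem:lower}
Some lower bound on the ratios is also necessary, for every $\alpha$. Take the steps $1,\eps,\eps$. Let $v^0=v^1=1$ and $v^2=0$, and define $v^3$ by $L_3v=0$. Then $(L_nv)v^n=0$ for $n=1,2,3$. By \eqref{b12}, which holds on any mesh, $v^3=1-\frac{4\alpha}{2+\alpha}+\kappa J_1$. Here $\kappa>0$ is independent of $\eps$, while
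\[
J_1=\frac{(2\eps)^\alpha}{\eps(1+\eps)}\int_{2\eps}^{1+2\eps}\frac{(x-2\eps)(1+2\eps-x)}{x^{1+\alpha}}\dd x\to\infty\qquad\text{as }\eps\to0 .
\]
\end{remark}

\section{Conclusion}\label{sec7}

We have proved an energy inequality and a fractional Gr\"onwall inequality for the L2 method on nonuniform meshes. They apply to all monotone and one-sided Lipschitz operators, and they give the optimal order $3-\alpha$ on standard graded meshes for solutions satisfying \eqref{reg}. For this class of operators the admissible step ratio is $1+\Theta((1-\alpha)^{2/3})$ as $\alpha\to1$. When $A$ is a fixed self-adjoint operator and $\alpha$ is close to one, the result of \cite{QWWY} allows larger ratios than are possible here. We have not computed the constant $c_0$ in \eqref{M2}, and we do not know whether $(R^*(\alpha)-1)(1-\alpha)^{-2/3}$ converges to $c_*$.

\appendix
\section{Coefficient bounds}

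\subsection{Proof of Lemma~\ref{lem:coef}}\label{appA}

For $n=2$ we have $J_1=0$ and $J_2=1/\alpha$, and all assertions are clear. Let $n\ge3$. For $2\le i<n$, the interpolation nodes for $[x_i,x_{i+1}]$ are $x_{i-1},x_i,x_{i+1}$. Put $\psi=(x-x_i)(x_{i+1}-x)$. The three functions that do not vanish on this interval are
\[
\varphi_{i-1}=-\frac\psi{h_i(h_i+h_{i+1})},\qquad\varphi_i=\frac{x_{i+1}-x}{h_{i+1}}+\frac\psi{h_ih_{i+1}},\qquad\varphi_{i+1}\in[0,1].
\]
Since $h_{i+1}\le\frac32h_i$, we have $-1\le\varphi_{i-1}\le0$ there, and
\begin{equation}\label{masses}
\int_{x_i}^{x_{i+1}}|\varphi_{i-1}|=\frac{h_{i+1}^3}{6h_i(h_i+h_{i+1})}\le\frac9{40}h_i,\qquad\int_{x_i}^{x_{i+1}}\varphi_i=\frac{h_{i+1}}2+\frac{h_{i+1}^2}{6h_i}.
\end{equation}

(i) On $[x_2,\infty)$ and for $i\ge2$, the function $\varphi_i$ is negative only on $[x_{i+1},x_{i+2}]$, and only if $i\le n-2$. As $w$ is decreasing, \eqref{masses} gives
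\[
\int_{x_2}^\infty\varphi_iw\dd x\ge\Bigl(\frac12-\frac9{40}\Bigr)h_{i+1}w(x_{i+1}),\qquad2\le i<n .
\]
Also $\varphi_n\ge0$. This proves (i), and shows that $J_2\ge0$.

(ii) The function $\sum_{l\ge i}\varphi_l$ vanishes for $x\le x_{i-1}$ and lies in $[0,1]$ on $[x_{i-1},x_i]$. If $i<n$, it lies in $[1,2]$ on $[x_i,x_{i+1}]$. Beyond these intervals it equals $1$. Both bounds follow by integrating against $\kappa w$.

(iii) The numbers $J_1,J_2$ are scale invariant, so let $h_2=1$. Then $h:=h_3\le\frac32$ and $w(x_2)=1/x_2\le\frac35$. By \eqref{masses}, $0\le J_1\le\frac9{40}\cdot\frac35<\frac3{20}$ and $J_2\le\frac35(\frac h2+\frac{h^2}6)<1$.

(iv) Now also $h\ge\frac56$ and $x_2\le\frac{11}5$. On $[x_2,x_3]$,
\[
\varphi_2+\frac13\varphi_1=\frac{x_3-x}h+\Bigl(\frac1h-\frac1{3(1+h)}\Bigr)\psi .
\]
This function is nonnegative, and its center of mass is at most $x_2+h/2$. Its integral is
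\[
\frac h2+\frac{h^2}6\Bigl(1-\frac h{3(1+h)}\Bigr)\ge\frac h2+\frac{2h^2}{15}\ge\Bigl(\frac12+\frac19\Bigr)h .
\]
The function $w$ is convex and decreasing. We use Jensen's inequality on $[x_2,x_3]$, and \eqref{masses} on $[x_3,x_4]$ if $n\ge4$. With $y=h/x_2\in[\frac{25}{66},\frac9{10}]$, this gives
\[
J_2-\frac13J_1\ge\Bigl(\frac12+\frac19-\frac9{40}\Bigr)h\,w\Bigl(x_2+\frac h2\Bigr)\ge\frac{139}{360}\cdot\frac y{(1+y/2)^2}\ge\frac{139}{360}\cdot\frac{6600}{24649}>\frac1{10}.
\]
Together with $J_1\le\frac3{20}$, this implies $J_2\ge J_1$. \qed

\subsection{Proof of inequality \eqref{invariant}}\label{appB}

Write $\rho=\rho_n$. Since $\eta_*\le\frac13$, Lemma~\ref{lem:coef}(iv) gives $J_2-\eta_*J_1\ge\frac1{10}$. Substituting \eqref{b12} and $\eta_*=\alpha/(1+2\alpha)$, we obtain
\[
\frac{(1+2\alpha)^2(\alpha+2\rho)}\alpha\bigl[\eta_*(b_{n,1}-\eta_*)+b_{n,2}\bigr]\ge F(\alpha,\rho),
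\]
where
\[
F(\alpha,\rho)=\alpha(1+\alpha)+\Bigl[4\alpha^2+\frac{(1-\alpha)(1+2\alpha)^2(12-\alpha)}{10}\Bigr]\rho-(1+\alpha)(1+2\alpha)\rho^2 .
\]
The function $F$ is concave in $\rho$, and $F(\alpha,0)>0$. So it suffices to check that $F(\alpha,R_\alpha)\ge0$.

For $\alpha\le0.7$ we have $R_\alpha=\frac65$, and
\[
F(\alpha,\tfrac65)=\frac\alpha{25}\bigl(22+64\alpha-144\alpha^2+12\alpha^3\bigr).
\]
The cubic factor is concave on $[0,0.7]$, and its values at the endpoints are $22$ and $0.356$.

For $\gamma\le0.3$ we have $R_\alpha=1+\frac23\gamma$, and
\[
F\bigl(1-\gamma,1+\tfrac23\gamma\bigr)=\frac\gamma{90}\bigl(51-123\gamma-170\gamma^2+148\gamma^3+24\gamma^4\bigr).
\]
The quartic factor is decreasing on $[0,0.3]$, and its value at $0.3$ is $2.9904$. This proves \eqref{invariant}. \qed

\end{document}
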